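# A Short Proof of the Oracle Property of SURE Tuning for Large Covariance Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that a large Gaussian covariance matrix is estimated by banding or tapering, with the bandwidth chosen by Stein's unbiased risk estimate (SURE). Li and Zou (2016) studied the risk and the selected bandwidth of this procedure through a martingale decomposition and combinatorial moment calculations. We replace that analysis by one variance bound, obtained from the Gaussian Poincaré inequality. It gives a finite-sample oracle inequality for every covariance matrix with bounded spectrum. Minimax rate optimality, equivalence to oracle tuning and consistency of bandwidth selection then follow quickly. One correction is necessary. The minimax theorem holds on the class with entrywise decay, but it is false on the larger class for which it was printed. We give a counterexample and find the exact rate on that class.

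## I. Introduction

We observe an independent sample $X_1,\dots,X_n$ from $N_p(\mu,\Sigma)$ and wish to estimate $\Sigma=(\sigma_{ij})$ under squared Frobenius loss. When covariances decay away from the diagonal, the usual estimators are banding (Bickel and Levina, 2008) and tapering (Cai, Zhang and Zhou, 2010). Two classes of covariance matrices describe this decay:

$$\mathcal F_\alpha=\Big\{\Sigma:\ \max_j\sum_{i:|i-j|>k}|\sigma_{ij}|\le Mk^{-\alpha}\ \text{for all }k>0,\ \ \lambda_{\max}(\Sigma)\le M_0\Big\},$$

$$\mathcal G_\alpha=\big\{\Sigma:\ |\sigma_{ij}|\le M_1|i-j|^{-\alpha-1}\ \text{for all }i\ne j,\ \ \lambda_{\max}(\Sigma)\le M_0\big\}.$$

All the constants are positive, and $\mathcal G_\alpha\subset\mathcal F_\alpha$ when $M\ge 2M_1/\alpha$. For $p\ge n$, Cai, Zhang and Zhou (2010) showed that the minimax risk over $\mathcal G_\alpha$ has order $pn^{-(2\alpha+1)/(2\alpha+2)}$. Their bandwidth depends on $\alpha$. Cai and Yuan (2012) obtained an adaptive estimator by block thresholding. Yi and Zou (2013) instead proposed minimizing an unbiased risk estimate in the spirit of Stein (1981), and Xiao and Bunea (2014) developed this idea for banding. Qiu and Chen (2015) proved ratio consistency of a related bandwidth selector.

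Li and Zou (2016), cited below as LZ, gave the theory of SURE tuning. Their main claims are minimax rate optimality (their Theorem 4), equivalence to oracle tuning (their Theorem 5), and bandwidth consistency of a BIC-type variant (their Theorem 8). They split SURE into five terms, bound the moments of each by counting cycles in pair partitions, and derive a martingale tail inequality. That inequality is then tuned separately on several ranges of the bandwidth. We know of no other proof of these results.

Our argument starts by subtracting from SURE a random term that does not depend on the bandwidth. The minimizer is unchanged, and the quadratic noise that remains is supported inside the band. One application of the Poincaré inequality then bounds the variance in terms of the risk itself. The criterion is a Gaussian polynomial of degree four, so its variance controls all the moments we need. This has three consequences.

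1. The SURE tuned estimator attains the minimax rate on $\mathcal G_\alpha$, for all the tapering weights allowed in LZ and with no lower bound on the variances. On $\mathcal F_\alpha$ its exact rate is the slower $pn^{-2\alpha/(2\alpha+1)}$, and no other choice of bandwidth does better. Thus **Theorem 4 of LZ is false as printed**, and becomes true when $\mathcal F_\alpha$ is replaced by $\mathcal G_\alpha$.
2. Equivalence to oracle tuning holds under weaker assumptions than in LZ.
3. Both the AIC-type and the BIC-type criterion recover the bandwidth of a banded matrix.

The condition $\log p=o(n)$ of LZ is never needed. We do not reprove their central limit theorems, their tail inequality, or the last assertion of their Theorem 7. These are all formulated through their variance approximation, which plays no role here.

The general scheme is classical. Removing a common noise term and summing higher moments over the candidates is how Shibata (1981) and K.-C. Li (1987) proved the optimality of AIC and $C_p$ in regression. Gradient bounds on the variance of SURE were used by Bellec and Zhang (2021) to prove oracle inequalities for estimating a Gaussian mean. What we add is a variance bound that makes this scheme work for a sample covariance matrix of any dimension.

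Section II defines the criteria and states the oracle inequality. Section III gives its consequences and the selection results. Section IV contains the proofs, with the variance calculation in its appendix.

## II. Moment Bounds for SURE Information Criteria

### A. The criteria

The following condition is in force throughout.

**(A.1)** The observations are i.i.d. $N_p(\mu,\Sigma)$, with $n\ge3$ and $\lambda_{\max}(\Sigma)\le M_0$.

Put $N=n-1$ and $\theta=N/n\ge 2/3$. Let $S=(s_{ij})$ be the unbiased sample covariance matrix, so that $\theta S$ is the maximum likelihood estimator. Write

$$e_{ij}=s_{ij}-\sigma_{ij},\qquad v_{ij}=\mathbb Ee_{ij}^2=\frac{\sigma_{ii}\sigma_{jj}+\sigma_{ij}^2}{N},\qquad \hat v_{ij}=\frac{(n-3)s_{ij}^2+(n-1)s_{ii}s_{jj}}{(n-2)(n+1)}.$$

The identities $\mathbb Es_{ij}^2=\sigma_{ij}^2+v_{ij}$ and $\mathbb Es_{ii}s_{jj}=\sigma_{ii}\sigma_{jj}+2\sigma_{ij}^2/N$ give $\mathbb E\hat v_{ij}=v_{ij}$ (Xiao and Bunea, 2014).

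For each $\tau\in\{1,\dots,p\}$, fix weights $\omega^{(\tau)}_{ij}\in[0,1]$ that equal $1$ for $|i-j|\le\lfloor\tau/2\rfloor$ and $0$ for $|i-j|\ge\tau$. They are otherwise arbitrary. Set $w_{ij}=\theta\omega_{ij}^{(\tau)}$, suppressing $\tau$. The generalized tapering estimator of LZ is $\hat\Sigma^{(\tau)}=(w_{ij}s_{ij})$. Its loss and risk are

$$L(\tau)=\|\hat\Sigma^{(\tau)}-\Sigma\|_F^2,\qquad R(\tau)=\mathbb EL(\tau)=\sum_{i,j}\big\{(1-w_{ij})^2\sigma_{ij}^2+w_{ij}^2v_{ij}\big\}.\tag{1}$$

In this notation their criteria are

$$\mathrm{SURE}_c(\tau)=\sum_{i,j}\big\{(1-w_{ij})^2s_{ij}^2+(cw_{ij}-1)\hat v_{ij}\big\}.\tag{2}$$

The values $c=2$ and $c=\log n$ correspond to AIC and BIC. Let $\hat\tau^c$ minimize $\mathrm{SURE}_c$ and let $\tau_0^c$ minimize $\mathbb E\,\mathrm{SURE}_c$, taking the smallest minimizer in case of ties. We omit $c$ when $c=2$. Since $\mathbb E\,\mathrm{SURE}(\tau)=R(\tau)$, the oracle risk is $R_*=R(\tau_0)=\min_\tau R(\tau)$.

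### B. A fourth moment bound and an oracle inequality

Define

$$\hat R(\tau)=\mathrm{SURE}(\tau)-\sum_{i,j}(e_{ij}^2-\hat v_{ij}).$$

The subtracted sum is unobservable, but it has mean zero and does not involve $\tau$. Hence $\mathbb E\hat R(\tau)=R(\tau)$, and $\hat\tau$ minimizes $\hat R$. In the next two statements $C$ depends only on $M_0$.

**Proposition 1.** *Under (A.1), for every $\tau$ and for $F=L(\tau)$ or $F=\hat R(\tau)$,*

$$\mathbb E\{F-R(\tau)\}^4\le C\Big\{\frac{R(\tau)^2}{n^2}+\frac{R(\tau)^3}{n^3}\Big\}.$$

**Theorem 1.** *Under (A.1), for every $p\ge1$ and $0<\epsilon\le1/2$,*

$$\mathbb E\,|L(\hat\tau)-R_*|\le7\epsilon R_*+C\epsilon^{-3}\Delta,\qquad \Delta=\frac{\sqrt p}{n}+\frac p{n^3}.$$

*The same bound holds with $\min_\tau L(\tau)$ in place of $L(\hat\tau)$.*

When $n$ and $p$ are large, $\Delta$ is small even relative to $p/n$, the cost of estimating the diagonal of $\Sigma=I_p$.

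## III. Risk and Selection Properties of the Tuned Estimators

### A. Rates of convergence

**Theorem 2.** *Assume (A.1) and $p\ge n\to\infty$. Then*

$$\sup_{\Sigma\in\mathcal G_\alpha}\mathbb EL(\hat\tau)\asymp pn^{-\frac{2\alpha+1}{2\alpha+2}},\qquad\qquad \sup_{\Sigma\in\mathcal F_\alpha}\mathbb EL(\hat\tau)\asymp pn^{-\frac{2\alpha}{2\alpha+1}}.$$

*Both relations also hold with $\min_\tau L(\tau)$ in place of $L(\hat\tau)$.*

The first rate is minimax and is attained without knowledge of $\alpha$. Theorem 4 of LZ asserts this rate over $\mathcal F_\alpha$. The second relation refutes that assertion, already for $p=n$, because $2\alpha/(2\alpha+1)<(2\alpha+1)/(2\alpha+2)$.

The counterexample is a matrix whose only nonzero off-diagonal entries lie at lag $k\asymp n^{1/(2\alpha+1)}$ and have size of order $k^{-\alpha}$. A taper either discards these entries, at a cost of order $pk^{-2\alpha}$, or retains about $k/2$ empty diagonals, at a cost of order $pk/n$. The step that fails in LZ is the use, over $\mathcal F_\alpha$, of the tapering risk bound that is valid over $\mathcal G_\alpha$. The two different bias exponents for these classes also appear in the upper bounds of Zhang, Shen and Kong (2023).

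### B. Comparison with the oracle

A relative bound needs a lower bound on the scale of $\Sigma$.

**(A.2)** For a constant $m_0>0$, we have $\sigma_{ii}\ge m_0$ for all $i$.

**Theorem 3.** *Under (A.1) and (A.2), there is a constant $C=C(M_0,m_0)$ such that*

$$\big|\mathbb EL(\hat\tau)/R_*-1\big|\le C\big(p^{-1/2}+n^{-2}\big)^{1/4}.$$

This contains the risk assertion of Theorem 5 of LZ, which is stated for banding with unit variances. Their decay assumptions, the uniqueness of $\tau_0$ and the condition $p\gg n\log n$ are not required.

### C. Selection of the bandwidth

We now specialize to banding. Condition (A.4), which is (C.5) of LZ, is used only in part (a) below.

**(A.3)** The weights are $\omega_{ij}^{(\tau)}=I(|i-j|<\tau)$.

**(A.4)** All $\sigma_{ii}$ equal $1$, and the sums $B_d=\sum_{|i-j|=d}\sigma_{ij}^2$ satisfy $B_d\ge\gamma B_{d+1}$ for all $d\ge0$ and a fixed $\gamma>1$.

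**Theorem 4.** *Assume (A.1)–(A.3), $p=p_n\ge n$ and $2\le c=o(n)$. Almost surely, the following conclusions hold for all large $n$.*

*(a) Under (A.4), $|\hat\tau^c-\tau_0^c|\le1$.*

*(b) If $k_0$ is fixed, $\sigma_{ij}=0$ for $|i-j|\ge k_0$, and $\min_{|i-j|<k_0}\sigma_{ij}^2\gg c/n$, then $\hat\tau^c=k_0$.*

Part (a) gives the first assertions of Theorems 5 and 7 of LZ, and for $c=2$ it improves their distance $\log n$ to $1$. Part (b) gives their Theorem 8 and sharpens their Theorem 6, which only places $\hat\tau$ in $[k_0,k_0+\log n]$. Those two statements list no bounds on the variances, but the argument in LZ sets $\sigma_{ii}=1$, a case that we cover. Some normalization is needed, since rescaling $\Sigma$ changes the signal condition but not the law of $\hat\tau^c$.

## IV. Proofs

The constant $C$ may change between occurrences. It depends only on the fixed constants in the hypotheses of the statement being proved.

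### A. Technical lemmas

We use two textbook facts: the Gaussian Poincaré inequality (Boucheron, Lugosi and Massart, 2013, Theorem 3.20) and the equivalence of moments of Gaussian polynomials (Janson, 1997, Theorem 5.10).

**Lemma 1.** *Let $Y$ be a Gaussian vector whose covariance matrix has largest eigenvalue at most $M_0$, and let $f$ be a polynomial.*

*(i) $\operatorname{Var}f(Y)\le M_0\,\mathbb E\|\nabla f(Y)\|^2$.*

*(ii) If $\deg f\le4$ and $q\ge2$, then $\mathbb E|f(Y)-\mathbb Ef(Y)|^q\le C_q\{\operatorname{Var}f(Y)\}^{q/2}$, where $C_q$ depends only on $q$.*

The next lemma is the only calculation specific to sample covariances. It is proved in the appendix.

**Lemma 2.** *Assume (A.1). Let $(a_{ij})$ be a real array that vanishes outside a symmetric set $J$ of index pairs, and put*

$$V=\frac1n\sum_{i,j}a_{ij}^2\sigma_{ii}\sigma_{jj},\qquad h=\max_i\sum_{j:(i,j)\in J}\sigma_{jj}.$$

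*Then*

$$\operatorname{Var}\sum_{i,j}a_{ij}e_{ij}\le\frac Cn\sum_{i,j}a_{ij}^2,\qquad \operatorname{Var}\sum_{i,j}a_{ij}e_{ij}^2\le\frac{CV}n+\frac{ChV}{n^2},\qquad \operatorname{Var}\sum_{i,j}a_{ij}\hat v_{ij}\le\frac{ChV}{n^2}.$$

### B. Proofs of the main results

*Proof of Proposition 1.* Write $R=R(\tau)$ and omit the subscripts $ij$. Substituting $s=\sigma+e$ gives

$$L(\tau)=\sum\big\{(1-w)^2\sigma^2-2w(1-w)\sigma e+w^2e^2\big\},$$

$$\hat R(\tau)=\sum\big\{(1-w)^2\sigma^2+2(1-w)^2\sigma e-w(2-w)e^2+2w\hat v\big\}.$$

In both sums the coefficient of $e$ is at most $2(1-w)|\sigma|$ in absolute value. By (1), the squares of these coefficients sum to at most $4R$. The coefficients of $e^2$ and $\hat v$ are at most $2w$ in absolute value. They therefore vanish outside $J=\{|i-j|<\tau\}$, and by (1) they have $V\le4R$.

To bound $h$, take a window $\{j:|i-j|<\tau\}$ that attains it. Split this window into at most four runs, each of at most $\lfloor\tau/2\rfloor+1$ consecutive indices. One run $I$ satisfies $\sum_{j\in I}\sigma_{jj}\ge h/4$. Since $w=\theta$ on $I\times I$, formula (1) gives $R\ge\theta^2(h/4)^2/n$, and so $h\le6\sqrt{nR}$.

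Lemma 2 now yields $\operatorname{Var}F\le C\{R/n+(R/n)^{3/2}\}$. As $F$ is a polynomial of degree at most four in the data, Lemma 1(ii) with $q=4$ finishes the proof. ∎

*Proof of Theorem 1.* Put $t=\sqrt p/n$ and

$$\xi=t+\epsilon^{-3}\sum_{\tau=1}^p\frac{\{L(\tau)-R(\tau)\}^4+\{\hat R(\tau)-R(\tau)\}^4}{\{R(\tau)+t\}^3}.$$

By Proposition 1,

$$\mathbb E\xi\le t+C\epsilon^{-3}p\Big(\frac1{n^2t}+\frac1{n^3}\Big)\le C\epsilon^{-3}\Delta.$$

Apply the inequality $|x|\le u+x^4/u^3$ with $u=\epsilon\{R(\tau)+t\}$. It shows that, for all $\tau$ simultaneously, both $L(\tau)$ and $\hat R(\tau)$ lie within $\epsilon R(\tau)+\xi$ of $R(\tau)$. Since $\hat\tau$ minimizes $\hat R$,

$$(1-\epsilon)R(\hat\tau)-\xi\le\hat R(\hat\tau)\le\hat R(\tau_0)\le(1+\epsilon)R_*+\xi.$$

Using $\epsilon\le1/2$, we conclude that

$$(1-\epsilon)R_*-\xi\le\min_\tau L(\tau)\le L(\hat\tau)\le(1+\epsilon)R(\hat\tau)+\xi\le(1+7\epsilon)R_*+7\xi.$$

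Both $L(\hat\tau)$ and $\min_\tau L(\tau)$ are thus within $7\epsilon R_*+7\xi$ of $R_*$. Take expectations. ∎

*Proof of Theorem 2.* Let $\beta=2\alpha+1$ for $\mathcal G_\alpha$ and $\beta=2\alpha$ for $\mathcal F_\alpha$. Put $k=\lceil n^{1/(\beta+1)}\rceil$. Then $4k\le p$ for large $n$, and

$$pk/n\asymp pk^{-\beta}\asymp pn^{-\beta/(\beta+1)}.$$

Since $\Delta\le2p/n=o(pk/n)$, Theorem 1 with $\epsilon=1/14$ reduces all the claims to $\sup_\Sigma R_*\asymp pk/n$.

For the upper bound, note that $\sum_{|i-j|>k}\sigma_{ij}^2\le Cpk^{-\beta}$. On $\mathcal G_\alpha$ this follows by summing $|i-j|^{-2\alpha-2}$. On $\mathcal F_\alpha$ it follows by bounding the $\ell_2$ norm of each column tail by its $\ell_1$ norm. For $\tau=2k$ we have $1-w_{ij}=1/n$ when $|i-j|\le k$, and at most $4kp$ weights are nonzero. Hence

$$R_*\le R(2k)\le n^{-2}\|\Sigma\|_F^2+Cpk^{-\beta}+Cpk/n\le Cpk/n.$$

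For the lower bound, take $\sigma_{ii}=M_0/2$ and, for $i\ne j$,

$$\sigma_{ij}=b|i-j|^{-\alpha-1}\ \ \text{for }\mathcal G_\alpha,\qquad\qquad\sigma_{ij}=bk^{-\alpha}I(|i-j|=k)\ \ \text{for }\mathcal F_\alpha.$$

For a small enough constant $b>0$, the relevant decay condition holds and the off-diagonal row sums are at most $M_0/2$. The eigenvalues then lie in $[0,M_0]$, so $\Sigma$ belongs to the class.

Each lag $d\le p/2$ has at least $p$ entries. If $\tau\le k$, the lags $k\le d<2k$ receive weight zero, and $R(\tau)\ge pk^{-\beta}/C$ in both examples. If $\tau>k$, the lags $d\le k/2$ receive weight $\theta$, and their variances give $R(\tau)\ge pk/(Cn)$. Thus $R_*\ge pk/(Cn)$. ∎

*Proof of Theorem 3.* The diagonal terms of (1) give $R_*\ge\theta^2m_0^2p/n$. Hence $\Delta/R_*\le C\delta$, where $\delta=p^{-1/2}+n^{-2}$. Apply Theorem 1 with $\epsilon=\delta^{1/4}/3$. ∎

*Proof of Theorem 4.* For $1\le d<p$, formula (2) gives

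$$T_d:=\mathrm{SURE}_c(d+1)-\mathrm{SURE}_c(d)=\sum_{|i-j|=d}\big\{c\theta\hat v_{ij}-(1-n^{-2})s_{ij}^2\big\}.$$

Let $B_d=\sum_{|i-j|=d}\sigma_{ij}^2$ and $P_d=\sum_{|i-j|=d}\sigma_{ii}\sigma_{jj}\asymp p-d$. Then

$$\mathbb ET_d=\lambda P_d-\kappa B_d,\qquad\lambda=\frac{c-1}n-\frac1{n^2}\asymp\frac cn,\qquad\kappa=1-\frac{c-1}n\to1.$$

Expand $s^2=\sigma^2+2\sigma e+e^2$ and apply Lemma 2 with $J=\{|i-j|=d\}$, for which $h\le2M_0$. This gives

$$\operatorname{Var}T_d\le C\Big(\frac{B_d}n+\frac p{n^2}+\frac{c^2p}{n^3}\Big)\le\frac Cp(B_d+\lambda p)^2.$$

By Lemma 1(ii) with $q=12$ and Markov's inequality, the event $|T_d-\mathbb ET_d|>p^{-1/4}(B_d+\lambda p)$ has probability at most $Cp^{-3}$. The union over $d$ has probability at most $Cn^{-2}$, which is summable. Put $\phi_d=\kappa B_d/(\lambda P_d)$. By the Borel–Cantelli lemma, almost surely for all large $n$,

$$\big|T_d/\lambda-P_d(1-\phi_d)\big|\le Cp^{3/4}(1+\phi_d)\qquad\text{for all }1\le d<p.\tag{3}$$

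The rest is deterministic. Suppose that, for integers $k_-\le k_+\le p/2$ and a fixed $\eta>0$,

$$\phi_d\ge1+\eta\ \ (1\le d<k_-),\qquad\phi_d\le1-\eta\ \ (k_+\le d<p).\tag{4}$$

For $d<k_-$ we have $P_d\ge m_0^2p$, so (3) gives $T_d<0$ for large $n$. For $\tau>k_+$, the average of $p-d$ over $k_+\le d<\tau$ is at least $p/4$, so for large $n$

$$\mathrm{SURE}_c(\tau)-\mathrm{SURE}_c(k_+)\ge\lambda(\tau-k_+)\big(\eta m_0^2p/2-Cp^{3/4}\big)>0.$$

Thus (4) implies $k_-\le\hat\tau^c\le k_+$.

In case (b), $\phi_d\to\infty$ for $d<k_0$ and $\phi_d=0$ for $d\ge k_0$. So (4) holds with $k_-=k_+=k_0$.

In case (a), $P_d=2(p-d)$ and $B_d\le p\gamma^{-d}$. For large $n$ it follows that

$$\phi_d\le Cnp\gamma^{-d}\le\tfrac12\ \ (d\ge p/4),\qquad\phi_{d+1}\le\gamma^{-1/2}\phi_d\ \ (d\le p/2).$$

If $\tau_0^c>1$, its minimality gives $\phi_{\tau_0^c-1}\ge1$. Hence $\tau_0^c<p/4+1$. Minimality also gives $\phi_{\tau_0^c}\le1$. Therefore (4) holds with $k_\pm=\tau_0^c\pm1$ and $\eta=\min(1/2,\,1-\gamma^{-1/2})$. ∎

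### C. Appendix

*Proof of Lemma 2.* Replacing $a_{ij}$ by $(a_{ij}+a_{ji})/2$ leaves the three sums unchanged and does not increase the bounds. So we may assume that $a$ is symmetric.

By an orthogonal transformation of the sample, $S=N^{-1}\sum_{k=1}^NZ_kZ_k^T$ with independent $Z_k\sim N_p(0,\Sigma)$. Write $z=Z_1$ and $\partial_i=\partial/\partial z_i$. Any polynomial $f$ in $S$ is symmetric in $Z_1,\dots,Z_N$, so Lemma 1(i) gives

$$\operatorname{Var}f\le M_0N\sum_i\mathbb E(\partial_if)^2.\tag{5}$$

Separate the first observation by writing $e_{ij}=e'_{ij}+(z_iz_j-\sigma_{ij})/N$. Then $e'$ is independent of $z$, and $\mathbb E(e'_{ij})^2\le v_{ij}\le3\sigma_{ii}\sigma_{jj}/n$. Denote the three sums in the lemma by $f_1,f_2,f_3$. From $\partial_is_{jl}=(\delta_{ij}z_l+\delta_{il}z_j)/N$ we obtain

$$\partial_if_1=\frac2N\sum_ja_{ij}z_j,\qquad\partial_if_2=\frac4N\sum_ja_{ij}e'_{ij}z_j+\frac4{N^2}\sum_ja_{ij}y_{ij},\qquad\partial_if_3=\frac4{N^2}\sum_ja_{ij}y'_{ij},$$

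where

$$y_{ij}=(z_iz_j-\sigma_{ij})z_j,\qquad y'_{ij}=N\,\frac{(n-3)s_{ij}z_j+(n-1)s_{jj}z_i}{(n-2)(n+1)}.$$

For every fixed vector $u$ we have $\mathbb E(u^Tz)^2\le M_0\|u\|^2$. With (5), this proves the bound for $f_1$. Applied conditionally on $e'$, it also gives

$$\sum_i\mathbb E\Big(\sum_ja_{ij}e'_{ij}z_j\Big)^2\le3M_0V.\tag{6}$$

By Hölder's inequality and the Gaussian moment bounds, $y_{ij}$ and $y'_{ij}$ have $L^2$ norm at most $C\sigma_{ii}^{1/2}\sigma_{jj}$. The triangle inequality in $L^2$, followed by Cauchy–Schwarz, gives

$$\sum_i\mathbb E\Big(\sum_ja_{ij}y_{ij}\Big)^2\le C\sum_i\sigma_{ii}\Big(\sum_j|a_{ij}|\sigma_{jj}\Big)^2\le ChnV,\tag{7}$$

and the same holds for $y'$. Inserted in (5), the bound (6) contributes $CV/n$ and the bound (7) contributes $ChV/n^2$. This proves the bounds for $f_2$ and $f_3$. ∎
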